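\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\claim}[1]{\medskip\noindent\textit{Claim #1.}}
\newcommand{\QED}{\hfill Q.E.D.\medskip}

\begin{document}

\title{The Homma-Kim bound in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^n\subset\PP^{n+c}$ be a nondegenerate geometrically irreducible variety of degree $d$ over $\F$. We bound its number of rational points by an expression with leading term $(d-c)q^n$, equal to the Homma-Kim bound when $c=1$, and we classify the varieties which attain it. We also show that the original bound and its list of extremal cases remain valid in every codimension.
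\end{abstract}

\maketitle

\section{Introduction}

Put $\theta_j:=q^j+\dots+q+1$ for $j\geq0$ and $\theta_j:=0$ for $j<0$. Homma and Kim \cite{HK1} proved that a hypersurface $X^n\subset\PP^{n+1}$ of degree $d$ over $\F$ without $\F$-linear components has at most
$$\Theta_n^{d,q}:=(d-1)(q^n+q^{n-1})+\theta_{n-1}$$
rational points. The hypersurfaces with exactly this number of points were classified by Tironi \cite{T1}, and for $n=2$ also in \cite{HK2}. Both results were later refined, still for hypersurfaces, in terms of the largest linear subspace of $X^n$ \cite{HK3,T2}.

For a variety of pure dimension $n$ and codimension $c$, Couvreur \cite{C} obtained the bound $d(\theta_n-\theta_{n-c})+\theta_{n-c}$, which is attained by certain unions of linear spaces. For curves without linear components, Homma \cite{H} extended the Sziklai bound $(d-1)q+1$ to higher codimension, and Beelen and Montanucci \cite{BM} studied the smaller bound $(d-2)q+1$ for nondegenerate curves in $\PP^3$. We show that in every dimension each unit of codimension saves one unit of degree. Define
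$$\Theta_{n,c}^{d,q}:=(d-c)(\theta_n-\theta_{n-c-1})+\theta_{n-1},$$
so that $\Theta_{n,1}^{d,q}=\Theta_n^{d,q}$, and let $N_q$ denote the number of $\F$-points.

\begin{thm}\label{main}
Let $X^n\subset\PP^{n+c}$, with $n,c\geq1$, be a nondegenerate geometrically irreducible variety of degree $d$ defined over $\F$. Then $N_q(X^n)\leq\Theta_{n,c}^{d,q}$. Equality holds exactly when $c\leq n-1$ and, up to projective equivalence, we are in one of these cases:
\begin{enumerate}
\item $c=1$, $d=q+1$ and $X^n$ is a space filling hypersurface
$$\textstyle\sum_{i<j}a_{ij}(X_iX_j^q-X_i^qX_j)=0;$$
\item $c=1$, $d=\sqrt q+1$ and $X^n$ is a cone over the nonsingular Hermitian surface;
\item $d=c+1$ and $X^n$ is a cone over the Segre variety $\PP^1\times\PP^c\subset\PP^{2c+1}$.
\end{enumerate}
\end{thm}

The vertex of a cone may be empty. There is no restriction on $q$, on $d$ or on the singularities. The case $c=1$, $n\geq2$ is the theorem of \cite{HK1,T1}, which we use. If $c\geq n$, then Theorem \ref{main} gives $N_q(X^n)\leq\Theta_{n,c}^{d,q}-1$, and nonsingular rational normal scrolls attain this value. So the resulting bound is attained for every triple $(n,c,q)$. It is smaller than Couvreur's bound whenever the latter is less than $N_q(\PP^{n+c})$.

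Our second result removes the hypersurface hypothesis from \cite[Theorem 1]{T1} and leaves its conclusion unchanged.

\begin{thm}\label{second}
Let $X^n\subset\PP^r$ be a possibly reducible variety of pure dimension $n\geq2$ and degree $d$, defined over $\F$ and without $\F$-linear components. Then $N_q(X^n)\leq\Theta_n^{d,q}$, with equality exactly when $X^n$ is, in its linear span, one of the hypersurfaces listed in Theorem \ref{main}.
\end{thm}

By discarding the singular varieties from the list we obtain the following.

\begin{cor}
The nonsingular varieties attaining the bound of Theorem \ref{main} are the nonsingular space filling hypersurfaces of degree $q+1$, the Hermitian surface, and the Segre varieties $\PP^1\times\PP^{n-1}$ with $n\geq2$.
\end{cor}

\noindent\textit{Note}. Counting on the hyperplanes through a linear subspace is the method of \cite{HK1,T1,H}, and passing to a hyperplane with the most points is Griesmer's argument for codes \cite{G}. No novelty is claimed for $n=1$. We do not determine the maximum of $N_q(X^n)$ for each individual degree.

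\section{Notation and preliminary results}

\emph{Rational} means defined over $\F$. We write $N$ for $N_q$, $\sigma$ for the Frobenius and $\langle Y\rangle$ for the linear span of $Y$. If $Y$ is geometrically irreducible, $c(Y)$ is its codimension in $\langle Y\rangle$. Two closed sets of pure dimension $k$ are \emph{adjacent} if they meet in dimension at least $k-1$. By Grothendieck's connectedness theorem \cite[Ch.~3]{FOV}, a hyperplane section of a geometrically irreducible projective variety of dimension at least $2$ is connected in codimension one: any two geometric components are joined by a sequence of adjacent ones.

Let $Y$ have pure dimension $k\geq1$ and no component in a linear space $\Lambda$. The \emph{rank} of $Y$ over $\Lambda$ is $\rho=\dim\langle\Lambda,Y\rangle-\dim\Lambda$. The \emph{moving degree} $e_\Lambda(Y)$ is the degree of the part of the cycle $Y\cdot H$ not supported in $\Lambda$, for a general hyperplane $H\supset\Lambda$. It bounds the degree of that part for every $H\supset\Lambda$ meeting $Y$ properly. When $\Lambda$ is enlarged, $e_\Lambda(Y)$ drops at least by the total degree of the $(k-1)$-dimensional subvarieties of $Y$ which enter $\Lambda$. If $Y$ is geometrically irreducible and $\dim Y\cap\Lambda=k-1$, then a general curve section gives
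\begin{equation}\label{mov}
\rho-1\leq e_\Lambda(Y)\leq\deg Y-1.
\end{equation}
Hence $\rho\leq\deg Y$ also for an $\F$-irreducible $Y$ meeting a rational $\Lambda$ in dimension $k-1$.

\begin{rem}\label{LR}
Let $Y$ be a closed set over $\overline{\mathbb F}_q$ of pure dimension $k$ in a rational linear space $\Pi$, and let $\Lambda\subset\Pi$ be a rational subspace of codimension $\rho\geq1$. Then
$$N(Y)\leq\theta_k\deg Y,\qquad N(Y\setminus\Lambda)\leq(\theta_k-\theta_{k-\rho})\deg Y.$$
The first bound and the case $\rho=1$ of the second are in \cite{LR}. The cases $\rho\leq k+1$ follow by averaging over the hyperplanes through $\Lambda$, and the others follow from the first bound.
\end{rem}

\begin{rem}\label{avg}
If the rational hyperplanes of $\PP^r$ contain on average $A$ rational points of $Y$, then $N(Y)=A\theta_r/\theta_{r-1}\leq qA+1$, with equality only if $Y$ is space filling.
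\end{rem}

\begin{prop}\label{proj}
Let $C$ be an irreducible variety over $\overline{\mathbb F}_q$ of dimension $k\geq1$, and let $\Lambda$ be any linear space with $\dim C\cap\Lambda\geq k-1$. Put $\rho=\dim\langle\Lambda,C\rangle-\dim\Lambda$ and $s=\deg C-\rho$. Then $s\geq0$. If $s=0$, then $C\cap\Lambda$ is a linear $\PP^{k-1}$. If $s\geq1$, then $N(C\cap\Lambda)\leq s\theta_k$.
\end{prop}

\begin{proof}
The space $R=\langle C\rangle\cap\Lambda$ has codimension $\rho$ in $\langle C\rangle$. If $\dim R=k-1$, then $C\cap\Lambda=R$ and $\rho=c(C)+1\leq\deg C$. Otherwise $\rho\leq c(C)$. If $\rho>0$, project $C$ from a general point of $C$ to a hyperplane of $\langle C\rangle$ containing $R$. The image has dimension $k$ and smaller degree, spans that hyperplane and contains $C\cap R$. After $\rho$ projections, $C\cap R$ lies in a $k$-dimensional variety of degree at most $s$, and Remark \ref{LR} applies.
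\end{proof}

\begin{prop}\label{conj}
Let $Z$ be rational, of pure dimension $k\geq1$ and connected in codimension one. If no geometric component of $Z$ is rational, then
$$N(Z)\leq\theta_{k-1}+(\deg Z-\dim\langle Z\rangle+k-1)\theta_k.$$
\end{prop}

\begin{proof}
Lift a spanning tree of the quotient by $\sigma$ of the adjacency graph. This gives a union $Z_1$, connected in codimension one, of one component from each orbit. The sets $Z_1$ and $\sigma Z_1$ have no common component, and both contain $Z(\F)$. List the components of $Z$ as follows: those of $Z_1$ in a connected order, the interior of a shortest path to $\sigma Z_1$, those of $\sigma Z_1$ in a connected order starting at the end of the path, and the rest, each adjacent to an earlier one.

Attach $\deg C-c(C)-1$ to the first component $C$. To each later one attach the number $s$ of Proposition \ref{proj} for the span of its predecessors. These nonnegative numbers add up to $\deg Z-\dim\langle Z\rangle+k-1$. The first component of $\sigma Z_1$ has at most $\theta_{k-1}+s\theta_k$ rational points. Each later one adds at most $s\theta_k$, because for $s=0$ its rational points lie on an earlier adjacent component of $\sigma Z_1$.
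\end{proof}

\begin{prop}\label{weight}
Let $Y$ be $\F$-irreducible of dimension $k\geq1$ and of rank $\rho\geq2$ over a rational space $\Lambda$. Put $e=e_\Lambda(Y)$, and consider the rational hyperplanes $H$ of $\langle\Lambda,Y\rangle$ through $\Lambda$.
\begin{enumerate}
\item[(a)] All of them satisfy $N(Y\setminus H)\leq eq^k$.
\item[(b)] If $\dim Y\cap\Lambda=k-1$, then one of them satisfies
$$N(Y\setminus H)\leq\max(0,e-\rho+2)\,q^k.$$
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take a rational hyperplane $\Lambda'\supset\Lambda$ of $H$. Each of the $q$ other rational hyperplanes through $\Lambda'$ contains at most $eq^{k-1}$ points of $Y\setminus\Lambda'$.

(b) We use induction on $\rho$, the case $\rho=2$ being (a). Choose $H$ with the most points of $Y$. If $Y\cap H\subset\Lambda$, then $N(Y\setminus\Lambda)=0$. Otherwise $Y\cap H$ has an $\F$-component $C\not\subset\Lambda$, and for $k\geq2$ connectedness lets us assume $\dim C\cap\Lambda=k-2$. Its rank $\rho'$ is at most $\deg C$. If $\rho'\leq\rho-2$, we apply induction to $\langle\Lambda,C\rangle$, for which $e-\rho$ is no larger.

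If $\rho'=\rho-1$, there is a rational hyperplane $\Lambda'\supset\Lambda$ of $H$ with $N(C\setminus\Lambda')\leq(\deg C-\rho+2)q^{k-1}$. For $k\geq2$ this follows by induction, as $e_\Lambda(C)<\deg C$. For $k=1$ it holds because $C$ has no rational point. Hence $N(Y\cap H\setminus\Lambda')\leq(e-\rho+2)q^{k-1}$. By the choice of $H$, the $q$ other hyperplanes through $\Lambda'$ satisfy the same bound.
\end{proof}

\begin{prop}\label{base}
Theorem \ref{main} holds if $n=1$, $c=1$ or $d=c+1$.
\end{prop}

\begin{proof}
For $n=1$ we need $N(X)\leq(d-c)(q+1)$. Suppose that the normalization has a rational point $P$, and take the pencil of hyperplanes vanishing to the highest order at $P$. Its degree is at most $d-c-i$, where $i$ counts the rational points of $X$ on the axis other than the image of $P$. Its rational fibres contain $P$, so $N(X)\leq(q+1)(d-c-i)+i$. If there is no such $P$, then all rational points of $X$ are singular. A rational pencil whose axis contains $i\geq c$ of them gives $N(X)\leq(q+1)(d-2i)+i$. If $N(X)<c$, a hyperplane through them and $c+1-N(X)$ further points gives $N(X)<d-c$.

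For $c=1$ and $n\geq2$ the statement is \cite[Theorem 1]{T1}, with the quadric case in the form given in \cite[Theorem 1]{T2}.

Let $d=c+1\geq3$. By \cite{EH}, $X$ is geometrically a cone over the Veronese surface or over a nonsingular rational normal scroll of dimension $k\leq\min(n,c+1)$. In the first case $N(X)=\theta_n$. In the second case the ruling is unique, hence rational. The scroll is then a projective bundle over $\PP^1_{\F}$, and $N(X)=\theta_n-\theta_{n-k}+\theta_{n-1}$. This reaches the bound exactly when $k=c+1$, that is, when the scroll is $\PP^1\times\PP^c$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{base} we may assume $n\geq2$, $c\geq2$ and $\delta:=d-c\geq2$, and we argue by induction on $n$. Put
$$\tau=\theta_{n-c-1},\quad u_j=\theta_j-\tau,\quad v=q^{n-2},\quad\Delta=N(X)-\delta u_n-\theta_{n-1}.$$
Note that $v\leq u_{n-2}<q^{n-1}$. We must prove $\Delta<0$. This is clear if $c\leq n$ and $\delta>q^c$, since the bound then exceeds $\theta_{n+c}$. So we may assume
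\begin{equation}\label{small}
\delta(\tau-\theta_{n-c-2})\leq q^{n-1},\qquad\delta\tau\leq\theta_{n-1}.
\end{equation}

By a \emph{divisor} we mean an $\F$-irreducible component of a rational hyperplane section of $X$. If a divisor $C$ is geometrically irreducible and $\gamma=c(C)$, then induction gives
\begin{equation}\label{ind}
N(C)\leq(\deg C-\gamma)(\theta_{n-1}-\theta_{n-\gamma-2})+\theta_{n-2},
\end{equation}
with strict inequality if $\gamma\geq n-1$. By \eqref{small}, it follows that
\begin{equation}\label{ind2}
N(C)\leq(\deg C-\gamma)u_{n-1}+
\begin{cases}\theta_{n-2}&\text{if }\gamma<c,\\ \theta_{n-1}&\text{if }\gamma=c.\end{cases}
\end{equation}
A geometrically reducible divisor has at most $\frac12\theta_{n-1}\deg C$ points. Thus
\begin{equation}\label{nonlin}
N(C)<u_{n-1}\deg C\quad\text{for every nonlinear divisor }C.
\end{equation}

Put $\pi(\rho)=\theta_{n-1}-\theta_{\max(n-1-\rho,0)}$. Then $q^{n-1}\leq\pi(\rho)\leq q^{n-1}+(\rho-1)v$. Also $\pi(\rho)\leq u_{n-1}$ for $\rho\leq c$, with strict inequality for $\rho<c$.

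\claim{1} Let $\Lambda$ be a rational space and $D$ the union of the divisors in $\Lambda$. Let $C$ be a divisor adjacent to $D$, of rank $\rho$ with $1\leq\rho\leq c$, and put $s_C=\deg C-\rho$. Then
$$N(C\setminus D)\leq s_C\theta_{n-1}+\pi(\rho),$$
and the last term can be omitted if $C$ is geometrically reducible. If $s_C\leq\delta$, then also $N(C\setminus D)\leq s_Cu_{n-1}+\theta_{n-1}$.

\smallskip

If $C$ is geometrically reducible, add its components to $\Lambda$ one at a time. The numbers $s$ of Proposition \ref{proj} have sum $s_C$. All rational points lie on both of the first two components, so that proposition, applied to the second, gives $N(C\setminus D)\leq s_C\theta_{n-1}$. The other bound follows from \eqref{small}.

Otherwise let $R=\langle C\rangle\cap\Lambda$. If $\dim R=n-2$, then $R\subset C\cap D$ is rational and $c(C)=\rho-1$, so \eqref{ind} gives both bounds. If $\dim R\geq n-1$, then $\deg C-c(C)\leq s_C$, and we use \eqref{ind} and \eqref{ind2}. \QED

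\noindent\textit{A chain of subspaces.} Suppose that $C_0$ is a geometrically irreducible divisor with $c(C_0)<c$. If $X$ has a linear divisor, we always take $C_0$ linear. By Remark \ref{LR} or \eqref{nonlin}, every divisor $C$ in a rational hyperplane through $C_0$ satisfies
\begin{equation}\label{rest}
N(C\setminus C_0)\leq u_{n-1}\deg C.
\end{equation}
We construct an increasing chain of rational spaces, beginning with $\langle C_0\rangle$, and we mark some divisors along the way. For a member $\Lambda$ of the chain, let $D$ be as in Claim 1 and let $\phi:X\dashrightarrow\PP^m$ be the projection from $\Lambda$. Put $e=e_\Lambda(X)$ and define $s$ by
$$e=\delta-s+m-1.$$
There are two kinds of steps.
\begin{enumerate}
\item[(A)] Pass to $\langle\Lambda,C\rangle$, where $C\not\subset\Lambda$ is a divisor adjacent to $D$.
\item[(B)] Pass to the space over $\langle\phi(C)\rangle$, where $C$ is a marked divisor with $\dim\langle\phi(C)\rangle<\deg C$.
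\end{enumerate}
The \emph{rank} of a step is the increase of $\dim\Lambda$. The divisor $C_0$, and each divisor used in a step (A), is \emph{marked} if it is geometrically irreducible and not contained in $\mathrm{Sing}(X)$. In particular $\phi$ is defined at the generic point of a marked divisor. We put $\pi_C=\pi(\rho)$, where $\rho$ is the rank of the step using $C$, or $\rho=c(C_0)+1$ for $C_0$. We allow only steps which leave $m\geq1$, we take a step of rank one whenever possible, and we continue as long as we can.

Along the chain $s$ is nonnegative and nondecreasing, and
\begin{equation}\label{ND}
N(D)\leq\theta_{n-2}+s\theta_{n-1}+\sum_{C\text{ marked}}\pi_C.
\end{equation}
Indeed, a step (A) raises $s$ by at least $s_C$, and by at least $s_C+\deg C$ if $C\subset\mathrm{Sing}(X)$. So Claim 1 accounts for the points of $C$. The start is treated in the same way, using \eqref{ind}. A step (B) raises the multiplicity of $C$ in the fixed part, so it lowers $e$ by at least its rank. Any further divisor entering $\Lambda$ raises $s$ by at least its degree, and Remark \ref{LR} accounts for its points.

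\medskip

\noindent\textit{A surface section.} Let $S$ be a general surface section of $X$ over $\overline{\mathbb F}_q$, with $S=X$ if $n=2$. Let $\wt S\to S$ be a resolution on which the finitely many projections considered below are morphisms, and let $\eta$ be its hyperplane class. For $\Lambda$ as above write $\eta=M+E$, where $E$ is the fixed part and $M$ is the free part of the system of hyperplanes through $\Lambda$. Thus $e=\eta\cdot M$. We write $M_H$ for the member given by $H$. The number of isolated points of $S\cap\Lambda$ is the total degree of the $(n-2)$-dimensional components of $X\cap\Lambda$.

For each geometric component of a divisor $C$, choose an irreducible curve of $\wt S$ dominating its trace on $S$, and divide it by its degree over that trace. Let $\wt C$ be the sum. Then $\eta\cdot\wt C=\deg C$, and $M\cdot\wt C=e_\Lambda(C)$ if $C\not\subset\Lambda$. For marked $C$, $\wt C$ is simply the strict transform.

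Let $E'$ be the part of $E$ lying over $D\cap S$, and put $M'=\eta-E'$. The curve $E-E'$ is exceptional and disjoint from $E'$, so $M'$ is nef. We have $M'\cdot\wt C\geq M\cdot\wt C$ for every divisor $C$, and $M'\cdot\wt C=\deg C$ if $C$ is not adjacent to $D$.

From now on $\Lambda$ is the last member of the chain.

\claim{2} If $m\geq2$, then $\Delta<0$.

\smallskip

Let $J$ be the number of marked divisors. None is contracted by $\phi$, so $a:=E'\cdot M\geq J$. Among the rational hyperplanes through $\Lambda$, let $H$ have the most points of $X$.

Suppose first that $X\cap H\subset\Lambda$, so that $X(\F)\subset D$. If $M^2>0$, then $M^2\geq m-1$ and $J\leq e-M^2\leq\delta-s$. If $M^2=0$, then $\phi(\wt S)$ is a curve of degree at least $m$, and $J\leq e/m\leq\delta-s$. So \eqref{ND} gives $N(X)\leq\theta_{n-2}+\delta\theta_{n-1}$, and $\Delta<0$.

Otherwise $X\cap H$ contains a divisor $C\not\subset\Lambda$ adjacent to $D$. Every such divisor has rank $m$, since the chain has ended. Let $\Lambda'\supset\Lambda$ be a rational hyperplane of $H$. By Proposition \ref{weight}(a) and Remark \ref{LR}, every divisor $C'\subset H$ outside $\Lambda$ satisfies
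\begin{equation}\label{each}
N(C'\setminus\Lambda')\leq(M'\cdot\wt C')\,q^{n-1}\leq q^{n-1}\deg C'.
\end{equation}
We show that for a suitable $\Lambda'$ we have
\begin{equation}\label{wH}
N(X\cap H\setminus\Lambda')\leq(e-m+2-a')\,q^{n-1},
\end{equation}
where $a'=\max(a,E\cdot\wt C)$ if $e_\Lambda(C)\geq m-2$, and $a'=J+1$ otherwise. In the first case, choose $\Lambda'$ by Proposition \ref{weight}(b) for $C$. Then add either bound in \eqref{each} over the other divisors, using $M'\cdot M=e-a$.

In the second case $C$ is geometrically reducible by \eqref{mov}. Let $C_1,\dots,C_h$ be its components, with $C_{i+1}=\sigma C_i$, and put $e'=e_\Lambda(C_1)$. The spaces $V_i=\langle\phi(C_i)\rangle$ have dimension at most $e'$. Let $l\leq h$ be maximal such that $V_1,\dots,V_l$ are independent. Each later $V_i$ meets the span of its predecessors, so $m\leq he'+l$, and in particular $l\geq3$. The space $V=\langle V_1,\dots,V_{l-1}\rangle$ has no rational point: if a vector $w_1+\dots+w_{l-1}$ with $w_i$ over $V_i$ is fixed by $\sigma$, independence gives $w_1=0$ and $w_{i+1}=\sigma w_i$.

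Let $\Lambda^*$ be the space over $V$, and let $M^*$ be the corresponding free part. A divisor with a geometric component in $\Lambda^*$, such as $C$, has no rational point outside $\Lambda$. If $f\geq l-1$ of the $C_i$ lie in $\Lambda^*$, then $\eta\cdot M^*\leq e-f(e'+1)$, and the other $h-f$ occur in $M^*_H$. For a marked $C'$, the rational space $\langle\phi(C')\rangle$ has positive dimension and is not in $V$. If it lies in the hyperplane given by $H$, then $\wt C'$ occurs in $M_H^*$, and $M'\cdot\wt C'\geq1$. If not, it contains a point outside that hyperplane and a rational point inside it, so $M^*\cdot\wt C'\geq1$. Hence the sum of $M'\cdot\wt C'$ over the divisors $C'\subset H$ with a rational point outside $\Lambda$ is at most
$$\eta\cdot M^*-J-(h-f)e'\leq e-he'-(l-1)-J\leq e-m+1-J.$$
This proves \eqref{wH}.

By the choice of $H$ we obtain $N(X\setminus H)\leq(\delta-s+1-a')q^n$. Claim 1 for $C$ and \eqref{rest} for the other divisors give $N(X\cap H\setminus D)\leq(\delta-s)u_{n-1}+\tau$. Together with \eqref{ND}, this yields
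\begin{equation}\label{caseI}
\Delta\leq-(a'-1)q^n-s(q^n-\tau)-q^{n-1}+\tau+\sum_{C'\text{ marked}}\pi_{C'}.
\end{equation}
Since $a'\geq\max(J,1)$, the right side is negative unless $s=0$ and $a'=a=J$. Assume this, so that $M\cdot\wt C'=1$ for every marked $C'$.

Suppose that a marked $C'$ is nonlinear. The moving members of the system defining $\phi|_{C'}$ are linear spaces, so none contains two general points of $C'$. Thus $\phi(C')$ is a line. As no step (B) is allowed, $m=2$. Let $H_0$ be the hyperplane over that line. Since \eqref{each} holds for all rational hyperplanes through $\Lambda$, we have $N(X\setminus H_0)\leq(e-a)q^n$. The divisors of $X\cap H_0$ outside $\Lambda$ have total degree at most $e-2=\delta-1$. Therefore
$$N(X)\leq(\delta+1-J)q^n+\theta_{n-2}+(J+\delta-1)u_{n-1}\leq\delta u_n+\theta_{n-2}.$$

So we may assume that all marked divisors are linear. By \eqref{caseI} we may also assume $J=1$, and then $E\cdot\wt C=1$. Hence $C$ is geometrically irreducible and $C\cap D$ contains a rational $\PP^{n-2}$. The count which gave \eqref{caseI} now reads
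$$\Delta\leq N(C)-\theta_{n-2}-(\deg C-m+1)u_{n-1}.$$
Here $c(C)\geq m-1$ and $m\leq c$. By \eqref{ind} and \eqref{ind2} we get $\Delta\leq0$, and equality requires $c(C)=m-1=c-1$, hence $\Lambda=C_0$.

Suppose that $\Delta=0$. Then $N(X\setminus H)=\delta q^n$, so $e_{\langle C\rangle}(X)\geq\delta$ by Proposition \ref{weight}(a). Thus $\deg C=c$, and $C$ is the only divisor in $\langle C\rangle$. Since $e-\deg C=\delta-1>0$, the section $X\cap H$ has further components $C'$, each with exactly $u_{n-1}\deg C'$ points outside $C_0\cup C$. They are linear by \eqref{nonlin}. One of them is adjacent to $C_0$ or to $C$, and is not contained in the span of that divisor. It meets that divisor in a rational $\PP^{n-2}$, so it has at most $q^{n-1}<u_{n-1}$ points outside $C_0\cup C$. This is a contradiction. \QED

Assume now that $m=1$. Write $F=M$, and let $H_t$ and $F_t$, for $t\in\PP^1(\F)$, be the rational hyperplanes through $\Lambda$ and the corresponding fibres. A curve of $\wt S$ is \emph{horizontal} if it has positive intersection with $F$. Let $J$ now count the marked divisors $C$ with $\wt C$ horizontal.

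The divisors \emph{belonging to $t$} are those in $H_t$ but not in $\Lambda$, which have \emph{weight} $N(C\setminus\Lambda)$, and the marked ones with $\wt C\subset F_t$, which have weight $\pi_C$. Define $g_t$ by
$$N(X\cap H_t\setminus\Lambda)+\sum_{C\text{ marked},\ \wt C\subset F_t}\pi_C=eq^{n-1}-vg_t.$$
Each weight is at most $q^{n-1}\deg C$, so $g_t\geq0$.

The part $E_z$ of $E$ over an isolated point $z$ of $S\cap\Lambda$ has $F\cdot E_z=-E_z^2>0$. Since $E\cdot F=e$, the components of $X\cap\Lambda$ outside $D$, which all have dimension $n-2$, have total degree at most $e-J$. If $C_0$ is linear, they have at most $(e-J)u_{n-2}$ points outside $C_0$. So \eqref{ND} gives
\begin{equation}\label{pencil}
\Delta\leq-s(q^n-\tau)-q^{n-1}+\sum_{C}(\pi_C-u_{n-2})-v\sum_tg_t,
\end{equation}
where $C$ runs over the $J$ horizontal marked divisors. If $C_0$ is nonlinear, the same holds with $(e-J)\tau$ added on the right.

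Let $\Lambda_1$ be the member from which the last step of rank at least $2$ was taken. We use the index $1$ for its data and put $a_1=E_1'\cdot F$. If there was no such step, put $a_1=0$. At most $a_1$ horizontal marked divisors lie in $\Lambda_1$.

\claim{3} $g_t\geq(q-1)a_1$ for every $t$.

\smallskip

No step of rank one was available at $\Lambda_1$. Hence every marked $C$ has $M_1'\cdot\wt C\geq1$, while $\pi_C\leq v(q-1+\deg C)$. Every other divisor belonging to $t$ has weight at most $(M_1'\cdot\wt C)q^{n-1}\leq q^{n-1}\deg C$, as in \eqref{each}. So each weight is at most $v\,((q-1)M_1'+\eta)\cdot\wt C$. The class in brackets is nef and has degree $qe-(q-1)a_1$ on $F_t$. \QED

\claim{4} If $X$ has a linear divisor, then $\Delta<0$.

\smallskip

By Claim 2 we may assume $m=1$. All ranks are less than $c$, so $\pi_C-u_{n-2}<q^{n-1}$. If the last step has rank at least $2$, then $J\leq a_1+1$, and we conclude by \eqref{pencil} and Claim 3.

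Otherwise the last step starts from a space $\Lambda_2$ giving a morphism $\phi_2:\wt S\to\PP^2$. We use the index $2$ for its data. For $y\in\PP^2(\F)$ let $\Lambda_y$ be the space over $y$, and put $\kappa_y=e_{\Lambda_2}(X)-e_{\Lambda_y}(X)$. Write $\Lambda=\Lambda_{y_0}$, $\kappa=\kappa_{y_0}$ and $G=E-E_2=M_2-F$. Then $G$ has support $\phi_2^{-1}(y_0)$, and
$$\eta\cdot G=\kappa\geq1,\qquad s=s_2+\kappa-1,\qquad\varepsilon:=M_2^2=M_2\cdot F=G\cdot F.$$
If $\varepsilon=0$, then $G$ is numerically a positive multiple of $F$ by the Hodge index theorem. So $J\leq E\cdot G=\kappa\leq s+1$, and \eqref{pencil} gives $\Delta<0$.

Let $\varepsilon>0$. If some $\kappa_y$ exceeds $\kappa$, we replace $y_0$ by a point with maximal $\kappa_y$. We retain only the marks on those divisors of $\Lambda_2$ which are not contracted to $y_0$, and define $g_t$ accordingly. The proof of Claim 3 is unaffected. The divisors which lose their mark and those which enter $\Lambda$ have total degree at most $\kappa$. By \eqref{ND} for $\Lambda_2$ and \eqref{rest},
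\begin{equation}\label{ND2}
N(D)\leq\theta_{n-2}+s_2\theta_{n-1}+\kappa u_{n-1}+\sum_{C\text{ marked}}\pi_C.
\end{equation}
If $\kappa=1$, then we kept a step (A) or (B) which uses a linear divisor. In that case $\kappa u_{n-1}$ can be replaced by $q^{n-1}$, so \eqref{ND2} is strict.

Put $b=E_2\cdot F=e-\varepsilon$, and let $j$ be the number of horizontal components of $E_2$ not in $G$. Let $i$ be the number of horizontal marked divisors with $\pi_C>q^{n-1}$. These come from steps of rank at least $2$, so
$$i\leq j\leq b,\qquad i\leq a_1+1.$$
The curve $G$ has at most $\varepsilon$ horizontal components. A connected component $G_0$ of $G$ with $\eta\cdot G_0>0$ has $F\cdot G_0=-G_0^2>0$. So at least one of them does not lie over an isolated point of $S\cap\Lambda$. Therefore the horizontal marked divisors and the $(n-2)$-dimensional components of $X\cap\Lambda$ together contribute at most $jq^{n-1}+(i+\varepsilon-1)u_{n-2}$. Combining this with \eqref{ND2} and using $(i-b)u_{n-2}\leq(i-b)v$, we find
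\begin{equation}\label{net}
\Delta/v\leq-(\kappa-1)q^2+jq+i-b-\sum_tg_t,
\end{equation}
with strict inequality if $\kappa=1$.

Let $K_t$ be the total degree of the divisors belonging to $t$ which $\phi_2$ contracts to rational points. These points are among the $q$ rational points $y\neq y_0$ of the line given by $H_t$. Each $y$ accounts for degree at most $\kappa$, so $K_t\leq q\kappa$. The estimate of the weights in Claim 3, with $M_2$ in place of $M_1'$, applies to all the other divisors belonging to $t$. Hence $g_t\geq(q-1)(b-K_t)$.

Call $t$ \emph{good} if $\phi_2$ contracts every common component of $F_t$ and $E_2$. Since $E_2\cdot M_2=b+\kappa$, at most $\kappa+x$ values of $t$ are not good, where $x=b-j$. Let $t$ be good. Then $E_2$ is nonnegative on every component of $F_t$ and agrees with $\eta$ on the contracted ones, so $K_t\leq b$. Also, all marked divisors belonging to $t$ are counted in $K_t$. By Stein factorization, a fibre of $\phi_2$ has at most $\varepsilon$ connected components. So the $(n-2)$-dimensional components of $X\cap\Lambda_y\setminus\Lambda_2$ have total degree at most $\varepsilon$, and at most $\varepsilon-1$ if a divisor is contracted to $y$. The latter happens for at least $K_t/\kappa$ points $y$. By Remark \ref{LR},
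$$eq^{n-1}-vg_t\leq K_tq^{n-1}+(q\varepsilon-K_t/\kappa)v,$$
that is, $g_t\geq q(b-K_t)+K_t/\kappa$.

Write $b=\kappa\lambda+z$ with $\lambda=\min(b/\kappa,q)$. We have shown that $g_t\geq z$ for all $t$, and $g_t\geq z+\lambda$ for good $t$. Use these bounds for $q$ values of $t$, including at least $q+1-\kappa-x$ good ones. For the remaining value use $g_t\geq a_1\geq i-1$. Then the right side of \eqref{net} is at most
$$1-z-\lambda-\bigl((\kappa-1)q+x\bigr)(q-\lambda).$$
For $\kappa\geq2$ this is at most $1-q<0$. For $\kappa=1$ and $b\geq1$ it is at most $0$. For $\kappa=1$ and $b=0$ the right side of \eqref{net} is again at most $0$, because $i=j=0$. Since \eqref{net} is strict for $\kappa=1$, we always get $\Delta<0$. \QED

\claim{5} If $X$ has no linear divisor, then $\Delta<0$.

\smallskip

We first prove this when there is a geometrically irreducible divisor $C_0$ satisfying one of the conditions
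\begin{enumerate}
\item[(i)] $c(C_0)<c$ and $\deg C_0\geq c(C_0)+2$;
\item[(ii)] $c(C_0)\leq c-2$ and $(\delta-1)\tau<v$.
\end{enumerate}
Start the chain at $C_0$, and let $s_0$ be the initial value of $s$. By Claim 2 we may assume $m=1$. Every step of rank one now raises $s$, so $J-1\leq a_1+s-s_0$. Thus \eqref{pencil}, with its additional term, and Claim 3 give
$$\Delta\leq-s_0q^n-(s-s_0+a_1)v+(\delta-1)\tau.$$
In case (i) we have $s_0\geq1$, and $\Delta<0$ by \eqref{small}. In case (ii) we are done unless $s=a_1=0$. Then $J\leq1$, the last step has rank at least $2$, and $C_0\subset\Lambda_1$ is marked and belongs to some $t$. Since $\pi_{C_0}\leq q^{n-1}\deg C_0-v$, we have $g_t\geq1$. Hence $\Delta\leq-v+(\delta-1)\tau<0$.

Assume that there is no such $C_0$. Let $H$ be a rational hyperplane with the most points of $X$, and put $Z=X\cap H$. Since $q\Theta_{n-1,c}^{d,q}+1\leq\Theta_{n,c}^{d,q}$, Remark \ref{avg} finishes the proof if $N(Z)<\Theta_{n-1,c}^{d,q}$. If a geometrically irreducible divisor spans $H$, this inequality follows from \eqref{nonlin} and the induction hypothesis, which is strict when that divisor has degree $d$. If no divisor in $Z$ is geometrically irreducible, then Proposition \ref{conj}, together with \eqref{mov} for $X$ and $\langle Z\rangle$, gives $N(Z)\leq\theta_{n-2}+(\delta-1)\theta_{n-1}$. This is less than $\Theta_{n-1,c}^{d,q}$ by \eqref{small}.

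In the remaining case $Z$ contains a geometrically irreducible divisor $C_0$, and every such divisor has degree $c(C_0)+1\leq c$. Proposition \ref{weight}(b) for $\langle C_0\rangle$ gives $N(X\setminus H)\leq\delta q^n$. So it suffices to prove
\begin{equation}\label{last}
N(Z)<\delta u_{n-1}+\theta_{n-1}.
\end{equation}
Put $\beta=\theta_{n-1}+v$. By \eqref{ind}, every divisor $C\subset Z$ has $N(C)\leq\frac12\beta\deg C$. If $c(C_0)=c-1$, then $N(Z)\leq u_{n-1}+\theta_{n-2}+\frac12\delta\beta$. Now \eqref{last} follows from $\delta\geq2$ and $2u_{n-1}-\beta>u_{n-2}$.

Otherwise $c\geq3$. As (ii) fails, we have $n>c$ and $\delta\geq2^{c-2}+2\geq\frac52(c-2)+1$. Moreover $\beta<\frac52q^{n-1}$ and $2u_{n-1}-\beta>q^{n-1}$. Hence
$$(c-2)\beta+2v<\delta(2u_{n-1}-\beta),$$
which says that $\frac12d\beta<\delta u_{n-1}+\theta_{n-1}$. This proves \eqref{last}. \QED

Claims 4 and 5 complete the proof of Theorem \ref{main}. \hfill$\square$

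\section{Proof of Theorem \ref{second}}

We prove by induction on $n\geq1$ that $N(X)\leq\Theta_n^{d,q}$, with strict inequality unless $X$ is a geometrically irreducible hypersurface in its span. Theorem \ref{main} then gives the cases of equality.

Since $\Theta_n^{d_1,q}+\Theta_n^{d_2,q}<\Theta_n^{d_1+d_2,q}$ and $\frac12d\theta_n<\Theta_n^{d,q}$ for $d\geq2$, we may assume that $X$ is geometrically irreducible and spans $\PP^{n+c}$. By Theorem \ref{main} we may assume $c\geq2$. We have
$$\Theta_n^{d,q}-\Theta_{n,c}^{d,q}=(c-1)(q^n+q^{n-1})-(d-c)(\theta_{n-2}-\theta_{n-c-1}),$$
which is positive if $n=1$ or $d-c<q^2+q$. If $c=2$ and $d-c\geq q^2+q$, then $\Theta_n^{d,q}>\theta_{n+2}$. So let $n\geq2$, $c\geq3$ and $d\geq q^2+q+3$. Put $\alpha=\Theta_{n-1}^{d,q}/d$ and $\mu=(q^2+1)/(q^2+3)$. From $\theta_{n-1}-\alpha=\theta_{n-3}+(q^{n-1}-\theta_{n-3})/d$ we obtain
\begin{equation}\label{mu}
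1-\frac{\alpha}{\theta_{n-1}}<\frac1{q^2}+\frac{q^2-q-1}{q^2d}\leq1-\mu.
\end{equation}

For a rational hyperplane $H$ write the cycle $X\cdot H$ as $Z_H+L_H$, where $L_H$ collects the rational linear components. By induction $N(Z_H)\leq\alpha\deg Z_H$, because $\Theta_{n-1}^{d,q}/d$ increases with $d$. For $x\in X(\F)$, let $A_x$ be the number of $H$ with $x\in L_H\setminus Z_H$, and let $B_x=\sum_H\mathrm{mult}_xL_H$.

\claim{6} $A_x\leq\mu B_x$.

\smallskip

If $x$ is singular on $X$, then $\mathrm{mult}_x(X\cdot H)\geq2$ for $H\ni x$, so $A_x\leq B_x/2$. Let $x$ be nonsingular and lie on $t\geq1$ linear divisors. All of them lie in the $\theta_{c-1}$ rational hyperplanes tangent at $x$, and each lies in $q^c$ other rational hyperplanes. Each of the latter contributes at most $1-\mu$ to $A_x-\mu B_x$. A tangent hyperplane contributes at most $1-t\mu$, and at most $1-(t+1)\mu$ if $\mathrm{mult}_x(X\cdot H)>t$.

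For $t=1$ this last condition always holds. For $t=2$ the tangent sections have local equations $\ell_1\ell_2f=0$, and $f(x)=0$ is one linear condition on $H$. So it holds for at least $\theta_{c-2}$ hyperplanes. For $t=1$, $t=2$ and $t\geq3$ respectively, it is therefore enough that
$$\frac{\theta_{c-1}}{\theta_c+\theta_{c-1}},\qquad\frac{\theta_{c-1}+\theta_{c-2}}{2\theta_c+\theta_{c-2}},\qquad\frac{2\theta_{c-1}}{3\theta_c}$$
be at least $2/(q^2+3)$. These fractions increase with $c$. For $c=3$ the first inequality reduces to $q^2\geq q+1$, and the other two reduce to $(q-1)^2\geq0$. \QED

By Claim 6 and \eqref{mu},
$$\sum_HN(X\cap H)\leq\sum_H\bigl(\alpha\deg Z_H+\mu\theta_{n-1}\deg L_H\bigr)\leq\theta_{n+c}\,\Theta_{n-1}^{d,q}.$$
Remark \ref{avg} now gives $N(X)\leq q\Theta_{n-1}^{d,q}+1=\Theta_n^{d,q}$. In the case of equality $X$ is space filling, it has no linear divisor, and every rational hyperplane section has $\Theta_{n-1}^{d,q}$ points. By induction such a section spans only a $\PP^n$, so it cannot fill a $\PP^{n+c-1}$. Hence the inequality is strict. \hfill$\square$

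\end{document}
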